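\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Infinitely many energy levels for a planar periodic Schr\"odinger equation with sign-changing potential and nonlinear term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small {\bf Abstract:} We prove that a periodic Schr\"odinger equation in the plane, with positive linear part and odd superlinear nonlinear term, has solutions with infinitely many different energies. No spatial symmetry, genericity or nondegeneracy is assumed, and in particular the finiteness condition of Coti Zelati and Rabinowitz is not needed. The potential and the nonlinear term may change sign. The corresponding statement in dimension one is false.
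\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the set of energies of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
-\Delta u+V(x)u=f(x,u),\quad x\in\R^2,\\
u\in H^1(\R^2).
\end{array}\right.
\end{equation}
We put $F(x,t):=\int_0^tf(x,s)\,ds$ and make the following assumptions.
\begin{description}
\item[(V)] $V$ is H\"older continuous and $\Z^2$-periodic, and the spectrum of $L:=-\Delta+V$ lies in $(0,\infty)$.
\item[(f$_1$)] $f$ and $f_t$ are continuous on $\R^2\times\R$ and $\Z^2$-periodic in $x$, and
$|f_t(x,t)|\le C(|t|^{q-2}+|t|^{p-2})$ for some $2<q\le p<\infty$.
\item[(f$_2$)] $f$ is odd in $t$.
\item[(f$_3$)] There is $\theta>2$ such that $t^2f_t(x,t)\ge(\theta-1)\,tf(x,t)$ for all $x,t$.
\item[(f$_4$)] $F$ is positive at some point.
\end{description}
By (V), $\|u\|^2:=\int(|\nabla u|^2+Vu^2)$ defines an equivalent norm on $X:=H^1(\R^2)$. The solutions of (\ref{eq}) are the critical points of the $C^2$ functional
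\[
\varphi(u):=\frac12\|u\|^2-\int_{\R^2}F(x,u)\,dx .
\]
The \emph{energy levels} of (\ref{eq}) are the elements of
\[
\mathcal C:=\{\varphi(u):\ u\ne0,\ \varphi'(u)=0\}.
\]
The lattice acts on solutions by $(g*u)(x):=u(x-g)$, and solutions in different orbits are called geometrically distinct. Solutions with different energies are of course geometrically distinct.

The multiplicity theory of periodic equations in $\R^N$ goes back to Coti Zelati and Rabinowitz \cite{CZR}, following the work of S\'er\'e \cite{Sere} on Hamiltonian systems. Let $c$ be the mountain pass level. It is shown in \cite{CZR} that there are $k$-bump solutions with energy close to $kc$ for every $k$, provided that
\begin{equation}\tag{$*$}
\text{for some $\alpha>0$, only finitely many orbits of solutions satisfy $\varphi\le c+\alpha$.}
\end{equation}
Multibump solutions in spectral gaps were constructed in \cite{AL,Ack}. For odd $f$, Kryszewski and Szulkin \cite{KS} and Szulkin and Weth \cite{SW} obtained infinitely many geometrically distinct solutions. Gu and Zhou \cite{GZ} extended this to sign-changing nonlinear terms in a spectral gap; see also \cite{BBS}, and \cite{BM} for the positive definite case.

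These multiplicity theorems are proved by assuming that there are finitely many orbits, and they give no information on $\mathcal C$ when that assumption fails. For constant coefficients, the real translates of a single solution already form infinitely many orbits. For instance, the nontrivial $H^1$ solutions of $-u''+u=u^3$ are $\pm\sqrt2\,\mathrm{sech}(x-a)$, so this equation has infinitely many geometrically distinct solutions and only one energy level.

Condition $(*)$ is difficult to check for a given $V$. It has been weakened by Ackermann and Weth \cite{AW} and by Ackermann and Dancer \cite{AD}, and conditions of this kind hold generically \cite{ACM}. They all fail if the ground states can slide freely through space. For constant coefficients and $N\ge2$ one can use radial functions instead \cite{Strauss}, but a periodic medium has no such symmetry. We ask whether $\mathcal C$ is infinite for \emph{every} periodic medium. By the example above, a proof has to make use of the dimension.

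\begin{remark}\label{example}
{\rm Let $2<q<p$ and $\lambda\ge0$, and let $Q$ be continuous, periodic and positive somewhere. Then
\[
f(x,t)=Q(x)|t|^{p-2}t-\lambda|t|^{q-2}t
\]
satisfies (f$_1$)--(f$_4$) with $\theta=p$, since $t^2f_t-(p-1)tf=\lambda(p-q)|t|^q$. So $Q$ may change sign, and $\lambda$ need not be small.}
\end{remark}

Our argument is as follows. If $\mathcal C$ is finite, then all Palais--Smale levels are integer combinations of finitely many numbers. Two ground states of opposite signs repel each other, and a pair that could not move apart would produce levels accumulating at $2c$. We deduce that the ground states cover the plane with odd degree.

This allows us to build a linking with a large number $n$ of bumps. About $2m$ bumps of alternating signs form a rod. The rod is wrapped in $\sqrt m$ closed layers, each made of bumps of one sign, and the spacing in the layers is slightly larger than in the rod. At large scales the repulsion in the rod dominates. At a scale of order $\log m$ the attraction in the layers dominates, because there are $\sqrt m$ times as many attracting pairs. The barrier between the two regimes gives a Palais--Smale level whose distance from $nc$ lies between two high negative powers of $m$. Cramer's rule shows that too many such numbers cannot be generated by a finite set.

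Several ingredients come from earlier work. The use of many crowded bumps and of unordered configurations with $\Z_2$ coefficients is due to Bahri and Coron \cite{BC} and Bahri and Lions \cite{BL}. For constant coefficients, attraction and repulsion of bumps were balanced by Musso, Pacard and Wei \cite{MPW} and by Ao, Musso, Pacard and Wei \cite{AMPW}, using a reduction that needs a nondegenerate ground state. The preprint \cite{P26} also plays Palais--Smale levels against a finite set of energies, for a different equation, by looking at residues modulo the energy of one bump.

Our results are the following.

\begin{theorem}\label{main}
Assume {\rm (V)} and {\rm (f$_1$)--(f$_4$)}. Then equation (\ref{eq}) has infinitely many energy levels.
\end{theorem}

\begin{theorem}\label{poly}
Assume in addition that $f$ is a polynomial in $t$. Then there is a sequence of solutions $u_k$ with distinct energies such that either $\varphi(u_k)\to\infty$, or
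\[
\Big\|u_k-\sum_{i=1}^{l}g^i_k*v_i\Big\|\to0
\]
for some $l\ge2$, nontrivial solutions $v_i$, and $g_k^i\in\Z^2$ with $|g^i_k-g^j_k|\to\infty$ for $i\ne j$. In particular, the set of solutions is never compact modulo $\Z^2$.
\end{theorem}

As far as we know, both theorems are new even for $-\Delta u+V(x)u=u^3$ with $V>0$. The proofs use the maximum principle and plane geometry. They do not cover $N\ge3$ or the finite spectral gaps treated in \cite{GZ,KS}, and they do not decide whether $\mathcal C$ is always unbounded.

Section 2 collects facts on ground states and their decay. Section 3 contains an upper and a lower bound for the energy of functions with many bumps. In Section 4 we prove two linking lemmas, and in Section 5 we deduce the theorems.

\section{Preliminaries}

Conditions (V) and (f$_1$)--(f$_4$) are assumed from now on. After decreasing $q$ we may suppose that $q\le3$. We write $u^\pm:=\max\{\pm u,0\}$, so that $\varphi(u)=\varphi(u^+)+\varphi(u^-)$, and we put $\varphi^b:=\{\varphi\le b\}$. Euclidean discs are denoted by $B_r(y)$. Let
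\begin{gather*}
\N:=\{u\ne0:\varphi'(u)u=0\},\qquad c:=\inf_{\N}\varphi,\\
\G:=\{u>0:\varphi'(u)=0,\ \varphi(u)=c\}.
\end{gather*}

\begin{definition}
A number $e$ is a (PS)-level if $\varphi(u_k)\to e$ and $\varphi'(u_k)\to0$ for some sequence $u_k$.
\end{definition}

If $[a,b]$ contains no (PS)-level, then the deformation lemma \cite[Lemma 2.3]{Wil} gives a homotopy $\Phi_\tau:X\to X$, $0\le\tau\le1$, with
\begin{equation}\label{deform}
\Phi_0=\mathrm{id},\qquad \varphi\circ\Phi_\tau\le\varphi,\qquad \Phi_1(\varphi^b)\subset\varphi^a .
\end{equation}

\begin{lemma}\label{nehari}
\begin{description}
\item[(i)] $\N$ is nonempty, closed and bounded away from $0$, and $c>0$. The cone over $\N$ is open, and each $w$ in it is uniquely $\sigma(w)\pi(w)$, with $\sigma(w)>0$ and $\pi(w)\in\N$ continuous in $w$. For $w\in\N$ and $\sigma>0$, the number $\varphi'(\sigma w)w$ has the sign of $1-\sigma$. There is $c_*>0$ such that $\varphi(\sigma w)\le\varphi(w)-c_*$ for $w\in\N$ and $\sigma\in\{\frac12,\frac32\}$.
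\item[(ii)] If $\varphi(u_k)\to e$ and $\varphi'(u_k)\to0$, then along a subsequence $u_k-\sum_{i=1}^lg_k^i*v_i\to0$. Here $l\ge0$, the $v_i$ are nontrivial solutions, $|g^i_k-g_k^j|\to\infty$ for $i\neq j$, and $e=\sum\varphi(v_i)$.
\item[(iii)] $\G$ is nonempty and compact modulo $\Z^2$. If $0\le w_k\in\N$ and $\varphi(w_k)\to c$, then $\mathrm{dist}(w_k,\G)\to0$.
\end{description}
\end{lemma}

\begin{proof}
This is standard, cf.\ \cite{CZR,Wil}, and we only check that no sign condition on $F$ is needed. By (f$_3$), $f(x,t)/t^{\theta-1}$ is nondecreasing for $t>0$. Hence $\theta F\le tf$, the function $F/t^\theta$ is nondecreasing for $t>0$, and
\begin{equation}\label{AR}
\varphi(u)-\tfrac1\theta\varphi'(u)u\ge(\tfrac12-\tfrac1\theta)\|u\|^2 .
\end{equation}
By (f$_4$), $\varphi\to-\infty$ along some ray, so $\N\neq\emptyset$. For $w\in\N$, (f$_3$) gives $\varphi''(w)[w,w]\le-(\theta-2)\|w\|^2$ and
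\[
(1-\sigma)\big(\varphi'(\sigma w)w-(\sigma-\sigma^{\theta-1})\|w\|^2\big)\ge0 .
\]
Together with (f$_1$) and (\ref{AR}), this proves (i).

By (\ref{AR}), a sequence as in (ii) is bounded and $e\ge0$. If it does not tend to $0$, Lions' lemma gives translates with a nonzero weak limit $v$, which is a solution. By (f$_1$) and the Brezis--Lieb splitting, subtracting $v$ leaves a Palais--Smale sequence at the level $e-\varphi(v)\le e-c$. This can be repeated only finitely often, which proves (ii). By Ekeland's principle and the bound on $\varphi''(w)[w,w]$, a minimizing sequence in $\N$ is asymptotic to a Palais--Smale sequence. So (iii) follows from (ii) and the strong maximum principle.
\end{proof}

We fix a barycentre map \cite{BW}, that is, a continuous map $\beta:X\setminus\{0\}\to\R^2$ with $\beta(g*u)=\beta(u)+g$ and $\beta(\sigma u)=\beta(u)$ for $\sigma>0$. The sets $\{u\in\G:|\beta(u)|\le R\}$ are compact.

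For $\xi\in\R^2$ let $E(\xi)$ be the principal periodic eigenvalue of $e^{\xi\cdot x}Le^{-\xi\cdot x}$. The function $E$ is smooth, even and concave, it tends to $-\infty$ at infinity, and $E(0)>0$. For $\lambda<E(0)$ define the norm $d_\lambda(x):=\max\{\xi\cdot x:E(\xi)\ge\lambda\}$. By the asymptotic formula of Murata and Tsuchida \cite{MT}, the Green function $G_\lambda$ of $L-\lambda$ satisfies
\begin{equation}\label{green}
C_\lambda^{-1}\le G_\lambda(x,y)\,|x-y|^{1/2}e^{d_\lambda(x-y)}\le C_\lambda\qquad\text{for }|x-y|\ge1 .
\end{equation}
Put $d:=d_0$. Then $d_\lambda\to d$ as $\lambda\to0$. The norm $d$ is strictly convex, because its dual unit ball $\{E\ge0\}$ has a smooth boundary. From now on, distances and lengths in the plane refer to $d$ unless we write $|\cdot|$.

\begin{lemma}\label{decay}
There is $\delta_0>0$ with the following property. Let $r\ge1$ and $0<\eps<1$. Let $W\ge0$ solve $LW=f(x,W)$ in $\Omega=\{|x-y|>r\}$, with $\|W\|_{H^1(\Omega)}\le\delta_0$. Then, for $|x-y|\ge r+1$ and some $C=C(r,\eps)$,
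\[
W(x)+|\nabla W(x)|\le Ce^{-(1-\eps)d(x-y)},\qquad
W(x)\ge C^{-1}e^{-(1+\eps)d(x-y)}\min_{\partial B_{r+1}(y)}W .
\]
\end{lemma}

\begin{proof}
For small $\delta_0$, interior estimates give $|f(x,W)|\le\frac12E(0)W$ on $\{|x-y|\ge r+\frac12\}$. The weak maximum principle holds for $L-\lambda$ when $\lambda<E(0)$. Comparison with $G_{E(0)/2}$ therefore shows that $W$ decays at a uniform exponential rate. So for each small $\lambda>0$ there is $r'=r'(r,\lambda)$ with $|f(x,W)|\le\lambda W$ outside $B_{r'}(y)$. In that region we compare $W$ with multiples of $G_{\lambda}$ and $G_{-\lambda}$ and use (\ref{green}). Harnack's inequality on the remaining annulus and interior gradient estimates finish the proof.
\end{proof}

By compactness it follows that, for $u\in\G$ and all $x\in\R^2$,
\begin{equation}\label{gs}
u(x)+|\nabla u(x)|\le C_\eps e^{-(1-\eps)d(x-\beta(u))},\qquad u(x)\ge C_\eps^{-1}e^{-(1+\eps)d(x-\beta(u))}.
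\end{equation}

For $A\subset\R^2$ let $X_A:=\{z\in X:z=0\text{ a.e.\ outside }A\}$ and $[v]_A:=\sup_x\|v\|_{L^p(A\cap B_1(x))}$. The H\"older and Sobolev inequalities on unit squares give $\delta_1>0$, independent of $A$, such that
\begin{equation}\label{convex}
\int|f_t(x,v)|z^2\le\tfrac12\|z\|^2\qquad\text{if }[v]_A\le\delta_1,\ z\in X_A .
\end{equation}
In particular $\varphi''(v)[z,z]\ge\frac12\|z\|^2$ for such $v$ and $z$.

\begin{lemma}\label{ext}
There is $C_0\ge1$ such that the following holds for all small $\delta>0$ and all $r\ge1$. Let $0\le v\in X$ and $\|v\|_{H^1(B_{r+1}(y)\setminus B_r(y))}<\delta$. Then there is a unique $W=\mathcal E(y,v)\in X$ which equals $v$ on $B_r(y)$, solves $LW=f(x,W)$ in $\Omega=\{|x-y|>r\}$, and satisfies $\|W\|_{H^1(\Omega)}\le C_0\delta$. It is nonnegative and depends continuously on $(y,v)$.
\end{lemma}

\begin{proof}
Let $\chi=1$ on $B_r(y)$, $\chi=0$ outside $B_{r+1}(y)$ and $|\nabla\chi|\le2$. The derivative at $0$ of the functional $z\mapsto\varphi(\chi v+z)$ on $X_\Omega$ has norm at most $C\delta$. For small $\delta$, (\ref{convex}) shows that its Hessian is at least $\frac12$ on the ball $\|z\|\le5C\delta$. So it has a minimizer in the interior of that ball, which gives $W$. Uniqueness follows from (\ref{convex}). Testing the equation with $W^-\in X_\Omega$ and using (\ref{convex}) gives $W^-=0$. After moving $y$ to the origin we have a uniformly convex problem whose data depend continuously on $(y,v)$, and continuity follows.
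\end{proof}

We now fix $\delta$ and $r$ for the rest of the paper. First we take $\delta$ so small that Lemma \ref{ext} applies, that $C_0\delta$ is much smaller than $\delta_0$, $\delta_1$ and $\inf_\N\|\cdot\|_{H^1}$, and that the following holds:
\begin{equation}\label{delta}
\begin{minipage}{10.5cm}
if $u\in\G$, $\frac12\le\sigma\le\frac32$ and $\|W-\sigma u\|_{H^1}\le2C_0\delta$, then $W\ne0$ and $|\beta(W)-\beta(u)|\le\frac14$, and for $\sigma\in\{\frac12,\frac32\}$ the number $\varphi'(W)W$ has the sign of $1-\sigma$.
\end{minipage}
\end{equation}
Then we take $r\ge3$ so large that
\begin{equation}\label{radius}
\text{each $u\in\G$ has $H^1$ and $L^p$ norms at most $\delta/8$ outside $B_{r-2}(\beta(u))$.}
\end{equation}

\section{Two energy estimates}

Let $J=J^+\cup J^-$ be a set of $n$ indices, each with a sign. Two distinct indices are \emph{like} if they have the same sign, and \emph{unlike} otherwise. A configuration is a family of points of $\R^2$ indexed by $J$. The estimates of this section are uniform in $n$, and they use no nondegeneracy of ground states.

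We superpose functions by means of the continuous map $\Gamma:X^n\to X$,
\[
\Gamma\big((v_i)_{i\in J}\big):=w_+-w_-,\qquad w_\pm:=\Big(\sum_{i\in J^\pm}v_i^2\Big)^{1/2}.
\]
With this choice the attraction of like bumps comes from the classical convexity inequality for gradients, whatever the sign of $f$. Put $\gamma:=(q-2)/8$.

\begin{lemma}\label{upper}{\bf(Upper estimate)}
For $0<\eps<\gamma$ there is $D_\eps$ with the following property. Let $u_i\in\G$ and $\frac12\le\sigma_i\le\frac32$ for $i\in J$. Put $d_{ij}:=d(\beta(u_i)-\beta(u_j))$ and $D_i:=\min\{d_{ij}:j\text{ like }i\}$. Suppose that $d_{ij}\ge D\ge D_\eps$ for $i\ne j$ and that $n^3\le e^{\gamma D}$. Then
\[
\varphi\big(\Gamma((\sigma_iu_i)_{i})\big)\le\sum_i\varphi(\sigma_iu_i)-\sum_ie^{-(1+\eps)D_i}+\sum_{i\in J^+,\,j\in J^-}e^{-(1-\eps)d_{ij}} .
\]
\end{lemma}

\begin{proof}
Write $v_i=\sigma_iu_i$ and $x_i=\beta(u_i)$. By (\ref{gs}), $w_\pm$ are bounded independently of $n$. Hence $|F(x,w_+-w_-)-F(x,w_+)-F(x,w_-)|\le Cw_+w_-$. Since $|\nabla w_\pm|\le\sum_{J^\pm}|\nabla v_i|$, (\ref{gs}) gives
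\begin{equation}\label{u1}
\varphi(w_+-w_-)\le\varphi(w_+)+\varphi(w_-)+C\sum_{i\in J^+,\,j\in J^-}e^{-(1-\eps/2)d_{ij}} .
\end{equation}

Let $w=w_+$, and let all indices now run over $J^+$. We may assume that there are at least two of them. We have the identity
\begin{equation}\label{u2}
\|w\|^2=\sum_i\|v_i\|^2-\sum_i\int w^2|\nabla(v_i/w)|^2 .
\end{equation}
Fix $i$, and choose $j$ with $d_{ij}=D_i$. For large $D$ we have $v_i/w\ge\frac34$ on $B_1(x_i)$ and $v_i/w\le\frac14$ on $B_1(x_j)$. Each point in the convex hull of these two discs is within distance $D_i/2+C$ of $x_i$ or of $x_j$. So $w^2\ge C^{-1}e^{-(1+\eps/2)D_i}$ there. Integrating along segments parallel to $x_j-x_i$, we get
\begin{equation}\label{u3}
\int w^2|\nabla(v_i/w)|^2\ge\frac{e^{-(1+\eps/2)D_i}}{CD_i}\ge4e^{-(1+\eps)D_i}.
\end{equation}

At a point where $v_i$ is the largest of the functions $v_j$, condition (f$_1$) and $q\le3$ give
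\[
\Big|F(x,w)-\sum_jF(x,v_j)\Big|\le Cw^{q-2}\sum_{j\ne i}v_j^2\le Cn\sum_{j\ne i}(v_iv_j)^{q/2}.
\]
Since $q/2=1+4\gamma$, we have $\int(v_iv_j)^{q/2}\le Ce^{-(1+3\gamma)d_{ij}}$. With $D_*:=\min_iD_i\ge D$, the integral of the left-hand side is therefore at most
\[
Cn^3e^{-(1+3\gamma)D_*}\le e^{-(1+\eps)D_*}.
\]
Combining this with (\ref{u2}) and (\ref{u3}), we obtain $\varphi(w_+)\le\sum\varphi(v_i)-\sum e^{-(1+\eps)D_i}$. The same holds for $w_-$, and (\ref{u1}) completes the proof.
\end{proof}

For a configuration $y$ and $u\in X$, put $A^\pm:=\R^2\setminus\bigcup_{i\in J^\pm}B_r(y_i)$ and
\[
\nu(u,y):=\max_\pm\ \max\Big\{[u^\pm]_{A^\pm},\ \max_{i\in J^\pm}\|u^\pm\|_{H^1(B_{r+1}(y_i)\setminus B_r(y_i))}\Big\}.
\]
The function $\nu$ is continuous. On the open set $\{\nu<\delta\}$ we define
\[
W_i=W_i(u,y):=\mathcal E(y_i,u^\pm)\qquad\text{for } i\in J^\pm.
\]

\begin{definition}
The function $u$ is centred at $y$ if $\nu(u,y)<\delta$, and $W_i\in\N$ and $\beta(W_i)=y_i$ for all $i$. The configuration $y$ is $(\kappa,\Lambda)$-tight if all like pairs have distance at least $(1+\kappa)\Lambda$ and some unlike pair has distance in $[\Lambda/2,\Lambda]$.
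\end{definition}

\begin{lemma}\label{lower}{\bf(Lower estimate)}
Fix $\kappa\in(0,1)$. Let $\Lambda$ be large and $n^2\le e^{\kappa\Lambda/4}$. Suppose that $u$ is centred at a $(\kappa,\Lambda)$-tight configuration $y$ and that $\varphi(u)\le nc+1/\Lambda$. Then:
\begin{description}
\item[(i)] There are $u_i\in\G$ such that, uniformly as $\Lambda\to\infty$,
\[
\beta(u_i)=y_i+o(1),\qquad \sup_x\Big\|u^\pm-\sum_{i\in J^\pm}u_i\Big\|_{H^1(B_1(x))}=o(1).
\]
In particular $\nu(u,y)\le\delta/2$.
\item[(ii)] $\varphi(u)\ge nc+e^{-3\Lambda/2}$.
\end{description}
\end{lemma}

\begin{proof}
Put $\eps=\kappa/8$ and $\rho=(1+\kappa)\Lambda/2$. Take cut-off functions $0\le\chi_i\le1$ with bounded gradients, equal to $1$ where $d(x-y_i)\le\rho-1$ and to $0$ where $d(x-y_i)\ge\rho$. Let
\[
U_\pm:=\sum_{i\in J^\pm}\chi_iW_i,\qquad z_\pm:=u^\pm-U_\pm\in X_{A^\pm}.
\]
The terms of $U_+$ do not overlap, and $\varphi'(W_i)z_+=0$ for $i\in J^+$. So Lemma \ref{decay} gives
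\[
|\varphi'(U_+)z_+|=\Big|\sum_{i\in J^+}\big(\varphi'(\chi_iW_i)-\varphi'(W_i)\big)z_+\Big|\le Cne^{-(1-\eps)\rho}\|z_+\| .
\]
By (\ref{convex}) we have $\varphi(\chi_iW_i)\ge\varphi(W_i)$. Inequality (\ref{convex}) also applies with $A=A^+$ along the segment from $U_+$ to $u^+$, so
\[
\varphi(u^+)\ge\varphi(U_+)+\varphi'(U_+)z_++\tfrac14\|z_+\|^2 .
\]
We argue in the same way for $u^-$. Since $n^2e^{-2(1-\eps)\rho}\le e^{-(1+\kappa/2)\Lambda}$, we obtain
\begin{equation}\label{l1}
\varphi(u)-nc\ge\sum_i\big(\varphi(W_i)-c\big)+\tfrac18\big(\|z_+\|^2+\|z_-\|^2\big)-Ce^{-(1+\kappa/2)\Lambda}.
\end{equation}

Each term $\varphi(W_i)-c$ is nonnegative. Hence all these terms and $\|z_\pm\|$ are $o(1)$. Lemma \ref{nehari}(iii) gives $u_i\in\G$ with $\max_i\|W_i-u_i\|=o(1)$. Now (i) follows from (\ref{gs}) and (\ref{radius}).

By interior estimates, $W_i-u_i$ is uniformly small on $\partial B_{r+1}(y_i)$. So $W_i$ is bounded below there by a positive constant. Let $B$ be the unit disc about the midpoint of an unlike pair with distance in $[\Lambda/2,\Lambda]$. By Lemma \ref{decay}, both $U_+$ and $U_-$ are at least $C^{-1}e^{-(1+\eps)\Lambda/2}$ on $B$. At every point, $u^+$ or $u^-$ vanishes. Hence
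\[
\int_B(z_+^2+z_-^2)\ge C^{-1}e^{-(1+\kappa/8)\Lambda},
\]
and (ii) follows from (\ref{l1}).
\end{proof}

\section{Two linking lemmas}

Homology, cohomology and degrees are taken with coefficients in $\Z_2$. Let $\G_\mu$ be the open $\mu$-neighbourhood of $\G$ in $X$. We always take $\mu$ so small that $\beta$ is defined on each $\mu$-ball about a point of $\G$ and varies there by at most $1$.

\begin{definition}
The ground states sweep the plane if for all small $\mu>0$ and all $R>0$ there are a compact surface $P$ and a continuous map $h:P\to\G_\mu$ such that $|\beta\circ h|>R$ on $\partial P$ and $\beta\circ h$ has odd degree over $B_R(0)$.
\end{definition}

\begin{lemma}\label{link1}{\bf(Linking Lemma 1)}
If $\mathcal C$ is finite, then the ground states sweep the plane.
\end{lemma}

\begin{proof}
Fix $u_0\in\G$. Let $C_\mu$ be the component of $\G_\mu$ containing $u_0$, and let $Z_\mu\subset\Z^2$ be its stabilizer. The groups $Z_\mu$ shrink as $\mu$ decreases, so their rank is constant for small $\mu$. We consider only such $\mu$.

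Write $\G=\Z^2*K$ with $K$ compact. The set $K$ meets finitely many components of $\G_\mu$, so those $g$ for which $g*K$ meets $C_\mu$ lie in finitely many cosets of $Z_\mu$. Hence
\begin{equation}\label{stab}
\beta(C_\mu)\text{ lies within a bounded distance of }Z_\mu .
\end{equation}

Put $\mathcal M_\eps:=\{w\in\N:w\ge0,\ \varphi(w)\le c+\eps\}$. By Lemma \ref{nehari} we can choose $\eps\in(0,c_*)$ such that $\mathcal M_\eps\subset\G_\mu$ and $(2c,2c+\eps]$ contains no (PS)-level. Let $\mathcal D:=\G_\mu\times\G_\mu$.

\medskip\noindent
\emph{Claim. Let $\mathcal Z$ be a relatively closed subset of $\mathcal D$ on which $|\beta(w_1)-\beta(w_2)|$ is bounded. Then there is $\alpha>0$ with the following property. Let $Y$ be a compact manifold, and let $h=(h_1,h_2):Y\to\mathcal M_{\eps/2}\times\mathcal M_{\eps/2}$ be continuous, with $h_1h_2=0$ on $Y$ and $\varphi(h_1)+\varphi(h_2)\le2c+\alpha$ on $\partial Y$. Then $h(\partial Y)$ misses $\mathcal Z$, and $h_*[Y]=0$ in $H_*(\mathcal D,\mathcal D\setminus\mathcal Z)$.}
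\medskip

To prove this, let $b=2c+\eps$ and
\[
S:=\{u\in\varphi^b:\ u^\pm\in\N,\ (u^+,u^-)\in\mathcal Z\}.
\]
For $u\in S$ we have $u^\pm\in\mathcal M_\eps$, so $S$ is closed. Also $\inf_S\varphi>2c$. Otherwise, by Lemma \ref{nehari}(iii), the positive and negative parts of a minimizing sequence would converge, after a common translation and along a subsequence, to two elements of $\G$ with product zero. Choose $a=2c+\alpha\in(2c,b)$ with $a<\inf_S\varphi$.

Let $\mathcal U$ be the set of $u\in\varphi^b$ for which $\pi(u^\pm)$ are defined and lie in $\G_\mu$. It is a neighbourhood of $S$ in $\varphi^b$. On $\mathcal U$ define
\[
\Pi(u):=\big(\pi(u^+),\pi(u^-),\sigma(u^+),\sigma(u^-)\big),
\]
so that $S=\Pi^{-1}(\mathcal Z\times\{(1,1)\})$. The map $\sigma_1h_1-\sigma_2h_2$ sends $Y\times[\frac12,\frac32]^2$ into $\mathcal U$ and its boundary into $\varphi^a$. By (\ref{deform}), $H_*(\varphi^b,\varphi^a)=0$. So this cycle is zero in $H_*(\varphi^b,\varphi^b\setminus S)$, which equals $H_*(\mathcal U,\mathcal U\setminus S)$ by excision. Its composition with $\Pi$ is $h\times\mathrm{id}$, and the K\"unneth formula proves the Claim.

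To apply the Claim we truncate. Let $\chi$ be a smooth cut-off function supported in $B_1(0)$ and equal to $1$ near $0$, and put
\[
T_\rho w:=\pi\big(\chi((\cdot-\beta(w))/\rho)\,|w|\big).
\]
Since $\G$ is compact modulo $\Z^2$, there are $\mu'<\mu$ and $\rho_0$ with the following property. For $w\in\G_{\mu'}$ and $\rho\ge\rho_0$, we have $T_\rho w\in\mathcal M_{\eps/2}$, and the segment from $w$ to $T_\rho w$ lies in $\G_\mu$. Write $T=T_{\rho_0}$. We distinguish three cases.

\emph{Case 1: $Z_\mu$ has rank $0$.} Take $g\in\Z^2$ large and $\mathcal Z=C_\mu\times(g*C_\mu)$, which is allowed by (\ref{stab}). The point $(Tu_0,g*Tu_0)$ represents a nonzero class in $H_0(\mathcal D,\mathcal D\setminus\mathcal Z)$. This contradicts the Claim.

\emph{Case 2: $Z_\mu$ has rank $1$.} Take $0\ne e\in Z_{\mu'}$ and a path $w_t\in C_{\mu'}$, $t\in\R$, with $w_0=u_0$ and $w_{t+1}=e*w_t$. Choose $g$ so far from the line $\R e$ that $Tw_t$ and $g*Tu_0$ have disjoint supports for all $t$. By (\ref{stab}), the Claim applies to
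\[
\mathcal Z=\{(w,w')\in C_\mu\times(g*C_\mu):\ (\beta(w)-\beta(w'))\cdot e=0\}
\]
and yields a number $\alpha$. Choose $\rho_1\ge\rho_0$ with $\varphi(T_{\rho_1}u_0)\le c+\alpha/2$. For a large integer $j$ consider the path $(Tw_t,g*Tu_0)$, $|t|\le j$, and extend it at both ends by increasing $\rho$ from $\rho_0$ to $\rho_1$ in both components. The supports stay disjoint. The end points lie in different components of $\mathcal D\setminus\mathcal Z$, which again contradicts the Claim.

\emph{Case 3: $Z_\mu$ has rank $2$.} Let $O_R:=\{w\in\G_\mu:|\beta(w)|>R\}$. Relative homology classes of degree two are represented by surfaces. It therefore suffices to show that
\[
\beta_*:H_2(\G_\mu,O_R)\to H_2\big(\R^2,\{|x|>R\}\big)
\]
is nonzero for every $R$. Suppose that it vanishes. Then the winding number of $\beta$ about $0$, as a class in $H^1(O_R)$, has zero coboundary. So it extends to a class $\lambda\in H^1(\G_\mu)$.

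Join $u_0$ in $C_{\mu'}$ to its translates by two independent vectors. Following translates of these two paths around a large parallelogram, we get a loop $z$ in $C_{\mu'}\cap O_R$ with $\lambda(z)=1$. For large $g$, the translate $\lambda_g$ of $\lambda$ vanishes on $z$. The class $\lambda+\lambda_g$ vanishes on $O:=O_{R+|g|}$ and takes the value $1$ on $z$. Thus $z$, and with it $Tz$, is nonzero in $H_1(\G_\mu,O)$.

Now take $g'$ very large and $\mathcal Z=(\G_\mu\setminus O)\times(g'*(\G_\mu\setminus O))$. By the K\"unneth formula, the torus $Tz\times(g'*Tz)$ is nonzero in $H_2(\mathcal D,\mathcal D\setminus\mathcal Z)$. This contradicts the Claim.
\end{proof}

For the second linking we need two families of configurations. Let $\mathbb D:=\{d\le1\}$. Choose $e_1\in\partial\mathbb D$, and choose $e_2\in\partial\mathbb D$ parallel to a supporting line of $\mathbb D$ at $e_1$. Then $d(ae_1+be_2)\ge|a|$, and by strict convexity equality holds only for $b=0$. So there is $\kappa_0\in(0,\frac14]$ such that
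\begin{equation}\label{kappa}
d(ae_1+be_2)\ge1+\kappa_0\qquad\text{if }|a|\ge1\text{ and }|b|\ge\tfrac34 .
\end{equation}
Fix an integer $B\ge120/\gamma$, and let $m>B$ be a large prime. Put
\begin{gather*}
\eta:=\frac1B,\qquad \kappa:=\frac{\kappa_0}{4B},\qquad k:=\lfloor\sqrt m\rfloor,\\
I:=\{l\in\Z:|l|\le m,\ B\nmid l\},\qquad \alpha_l:=\kappa\,\mathrm{sgn}(l)\,(|l|\bmod B).
\end{gather*}
Then $\pm m\in I$ and $|\alpha_l|\le\kappa_0/4$, and $\alpha_{l+1}-\alpha_l=\kappa$ whenever $l,l+1\in I$.

\medskip\noindent\textbf{The index set.}
Let $J$ be the vertex set of the following rooted tree. It is divided into \emph{generations} $J_0,\dots,J_{m+k}$, and the vertices of $J_g$ have the sign $(-1)^g$.
\begin{itemize}
\item The \emph{spine} is the path $-m,\dots,m$ with root $0$, and $J_g=\{\pm g\}$ for $g\le m$.
\item Two paths, the upper and the lower \emph{tooth}, are attached to each $l\in I$. If $l\equiv m\pmod2$, then the successive vertices of each tooth lie in $J_{m+1},\dots,J_{m+k}$. Otherwise they lie in $J_{m+2},\dots,J_{m+k}$.
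\end{itemize}
Each vertex $i\ne0$ is unlike its parent $i'$. We have $n=|J|\le m^2$, and $|J_g|=2|I|\ge4m(1-\eta)$ for $g\ge m+2$.

\medskip\noindent\textbf{Combs.}
Let $\Lambda>0$. For $z\in\R^2$ and $t=(t_i)_{i\ne0}\in(0,\infty)^{n-1}$, define $y=y(z,t)$ by $y_0=z$ and
\[
\frac{y_i-y_{i'}}{\Lambda}=\begin{cases}
\pm t_ie_1&\text{if $i$ is on the spine},\\
\alpha_le_1\pm\frac34t_ie_2&\text{if $i$ is the first vertex of a tooth at $l$},\\
\pm\frac34t_ie_2&\text{otherwise}.
\end{cases}
\]
The upper sign is used for the positive half of the spine and for upper teeth. The two teeth at $l$ lie on one line parallel to $e_2$, which we call column $l$.

\medskip\noindent\textbf{Shells.}
For $\omega=(\omega_i)_{i\ne0}\in(S^1)^{n-1}$, define $x=x(\omega)$ generation by generation. Let $x_0=0$, and let $H_g$ be the convex hull of the generations $0,\dots,g$. For $i\in J_g$, let $x_i$ be the point in direction $\omega_i$ from $0$ on the boundary of the convex body
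\[
K_g:=\begin{cases}H_{g-1}+\mathbb D&\text{if }1\le g\le m,\\ H_m+3(g-m)\mathbb D&\text{if }g>m.\end{cases}
\]
The map $x$ is continuous. It commutes with the group $\Sigma$ of those permutations of $J$ that preserve every generation. Let $D_i(\omega)$ be the distance from $x_i$ to the nearest like point, and let $D(\omega):=\min_iD_i(\omega)$.

\begin{lemma}\label{geom}
\begin{description}
\item[(i)] If $\min t=1$, then $y(z,t)$ is $(\kappa,\Lambda)$-tight and all its mutual distances are at least $\Lambda/2$.
\item[(ii)] The least distance between unlike points of $x(\omega)$ is $1$, and at most $Cm$ unlike pairs have distance less than $3$.
\item[(iii)] For $g\ge m+2$, the mean of $D_i(\omega)$ over $i\in J_g$ is at most $1+2\eta$.
\end{description}
\end{lemma}

\begin{proof}
(i) We measure in units of $\Lambda$. The $e_1$-coordinates of two different columns differ by at least $1+\kappa$. By (\ref{kappa}), a point of column $l$ and a spine vertex $l'\ne l$ have distance at least $1+\frac34\kappa_0$. All other pairs lie on the spine, or in the union of column $l$ and the spine vertex $l$. Their distance is at least $\frac34-\frac1{16}$, and at least $\frac32-\frac1{16}$ if they are like. An edge with $t_i=1$ joins unlike points at distance at most $1$.

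(ii) Points of different generations have distance at least $1$, with equality for $J_0$ and $J_1$. The distance is at least $3$ if one of the two generations exceeds $m$. Each generation $g\le m$ has at most two points. By a volume comparison, each point therefore has a bounded number of unlike points within distance $3$.

(iii) Every norm in the plane has the form $d(x)=\int_{S^1}|\xi\cdot x|\,d\mathfrak m(\xi)$ for a positive measure $\mathfrak m$. So the perimeter of a compact convex set is twice the $\mathfrak m$-integral of its width. It is therefore additive under Minkowski sums, and it grows by at most $2$ when a point at distance at most $1$ is added to the convex hull. Thus $H_m$ has perimeter at most $4m$, and $\partial K_g$ has length at most $4m+Ck$ for $g>m$. Each $D_i$ is at most the length of the arc from $x_i$ to the next point of $J_g$. So the mean is at most $(4m+Ck)/(4m(1-\eta))\le1+2\eta$.
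\end{proof}

\begin{lemma}\label{meet}
Let $\iota$ be a sign-preserving permutation of $J$, and consider the system
\begin{equation}\label{model}
s\,x_{\iota i}(\omega)=y_i(z,t)\quad(i\in J),\qquad\min t=1,
\end{equation}
for $(\omega,s,z,t)$ with $s>0$. If $\iota\notin\Sigma$, it has no solution. If $\iota=\mathrm{id}$, it has exactly one solution, and the local degree of that solution is odd.
\end{lemma}

\begin{proof}
Suppose that (\ref{model}) holds and that $\iota$ preserves all generations greater than $g$, where $g\ge1$. Let $i$ have generation less than $g$. Then $y_i$ is a convex combination of comb points of generation at most $g$ in which some point unlike $i$ has positive weight. Indeed:
\begin{itemize}
\item A spine vertex other than $\pm m$ lies between its two neighbours.
\item A tooth vertex lies between its child and a vertex of the opposite tooth.
\item The vertices $\pm m$ occur only if $g>m$. Since $\pm\alpha_{\pm m}>0$, each of them lies inside the triangle formed by its neighbour on the spine and the first vertices of its two teeth.
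\end{itemize}
The shell points of generation at most $g$ lie in $K_g$. Those on $\partial K_g$ are exactly the points of $J_g$, and they all have the same sign. A convex combination that gives positive weight to an interior point is interior. Hence $\iota i\notin J_g$, and so $\iota$ preserves $J_g$. By downward induction, $\iota\in\Sigma$.

Now let $\iota=\mathrm{id}$. Then $z=0$, and by induction $x_l=le_1$ on the spine. So $t_i=s/\Lambda$ on the spine, and $s\ge\Lambda$. On the teeth $d(x_i-x_{i'})\ge3$, which forces $t_i>1$. Hence $s=\Lambda$. For $g>m$, each column passes through a point of $\R e_1$ interior to $sK_g$. It therefore crosses $s\,\partial K_g$ exactly once above this axis and once below it. This determines the remaining angles and gives exactly one solution.

To find the local degree, take differences of the equations along the edges of the tree. The equation at the root determines $z$. For each edge, the $e_1$-component (on the spine) or the $e_2$-component (on a tooth) is affine in $t_i$ and determines it. After eliminating $z$ and $t$, we are left with a system equivalent to the following triangular one.
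\begin{enumerate}
\item For $i\ne0$ on the spine, the $e_2$-coordinate of $x_i$ vanishes. Its sign depends only on $\omega_i$ and changes at the solution.
\item $\min t-1=0$. Near the solution, when the spine is straight, this reads $s/\Lambda-1=0$.
\item For $i$ on a tooth, $sx_i$ lies on its column. When $s$ and the spine are fixed, $sx_i$ crosses the column as $\omega_i$ varies.
\end{enumerate}
Each factor has odd degree, and so does the system.
\end{proof}

\begin{lemma}\label{link2}{\bf(Linking Lemma 2)}
Suppose that the ground states sweep the plane, and let $M:=640/\kappa_0$. For every integer $B\ge120/\gamma$ and every sufficiently large prime $m$, there are an integer $n\le m^2$ and a (PS)-level $e$ with
\[
m^{-MB/5}\le e-nc\le m^{-B/20}.
\]
\end{lemma}

\begin{proof}
Define $\ell$ by $m=e^{10\eta\ell}$, and let $\Lambda:=M\ell$. Then $n^3\le e^{\gamma\ell/2}$ and $n^2\le e^{\kappa\Lambda/4}$. Put
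\[
a:=nc+e^{-2\Lambda},\qquad b:=nc+e^{-\ell/2}.
\]
We have to show that $[a,b]$ contains a (PS)-level. Suppose that it does not, and let $\Phi_\tau$ be as in (\ref{deform}).

\emph{Step 1: the energy of shells.} Let $D(\omega)\ge\frac12$, $\ell\le s\le4\Lambda$ and $\frac12\le\sigma_i\le\frac32$. Suppose that $u_i\in\G$ satisfy $\beta(u_i)=sx_i(\omega)$, and let $u=\Gamma((\sigma_iu_i)_i)$. We claim that
\begin{equation}\label{levels}
\begin{minipage}{10.5cm}
$\varphi(u)<b$ always, and $\varphi(u)<a$ if $s\in\{\ell,4\Lambda\}$, or $D(\omega)=\frac12$, or some $\sigma_i\in\{\frac12,\frac32\}$.
\end{minipage}
\end{equation}
Apply Lemma \ref{upper} with $\eps=\eta/2$. By Lemma \ref{geom}(ii), the sum over unlike pairs is at most
\begin{equation}\label{rep}
Cme^{-(1-\eta)s}+n^2e^{-2s}\le C'me^{-(1-\eta)s}\le e^{-3s/4}.
\end{equation}
This gives $\varphi(u)<b$ and settles the case $s=4\Lambda$. By Lemma \ref{nehari}(i) it also settles the case $\sigma_i\in\{\frac12,\frac32\}$. If $D(\omega)=\frac12$, then one attractive term is at least $e^{-(1+\eta)s/2}$, which exceeds (\ref{rep}).

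Finally let $s=\ell$. By Lemma \ref{geom}(iii), Jensen's inequality and $\sqrt m=e^{5\eta\ell}$, the attractive terms add up to at least
\[
3m(k-1)e^{-(1+3\eta)\ell}\ge me^{-(1-2\eta)\ell}.
\]
This exceeds the middle term of (\ref{rep}), and (\ref{levels}) is proved.

\emph{Step 2: the linking family.} Choose $R$ larger than all the numbers $4\Lambda|x_i(\omega)|+1$. Take $h:P\to\G_\mu$ as in the definition of sweeping, with $\mu$ small depending on $m$. For $\zeta\in P^n$ write $\xi_i:=\beta(h(\zeta_i))$. Let $Y$ be the compact set of all
\[
\mathbf p=(\omega,s,\zeta,\sigma)\in(S^1)^{n-1}\times\R\times P^n\times\R^n
\]
that satisfy
\[
D(\omega)\ge\tfrac12,\qquad \ell\le s\le4\Lambda,\qquad \tfrac12\le\sigma_i\le\tfrac32,\qquad|\xi_i-sx_i(\omega)|\le1 .
\]
Let $Y^\circ$ be the subset where all these inequalities are strict. It is a manifold of dimension $4n$ without boundary, and $\Sigma$ acts freely on it. The map
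\[
\Gamma(\mathbf p):=\Gamma\big((\sigma_ih(\zeta_i))_i\big)
\]
is $\Sigma$-invariant.

As $\mu\to0$ with $m$ fixed, the $h(\zeta_i)$ converge along subsequences to elements of $\G$. So for small $\mu$, (\ref{levels}) holds for $u=\Gamma(\mathbf p)$ whenever $\xi_i=sx_i(\omega)$ for all $i$. In the same way, by (\ref{gs}), we may assume that for $\mathbf p\in Y$ and $i\in J^\pm$
\begin{equation}\label{local}
\Gamma(\mathbf p)^\pm=\sigma_ih(\zeta_i)+o(1)\quad\text{in $H^1$ on each disc of fixed radius about $\xi_i$},
\end{equation}
uniformly as $m\to\infty$. Note also that $\Gamma(\mathbf p)^\pm\le\sum_{J^\pm}\sigma_i|h(\zeta_i)|$.

\emph{Step 3: a degree that vanishes.} For $0\le\tau\le1$ put $u=\Phi_\tau(\Gamma(\mathbf p))$, $y=y(z,t)$ and $W_i=W_i(u,y)$. On the set where $\nu(u,y)<\delta$ and all $W_i\ne0$, consider the system
\begin{equation}\label{system}
\begin{gathered}
\xi_i-sx_i(\omega)=0,\qquad \beta(W_i)-y_i=0,\qquad\varphi'(W_i)W_i=0\qquad(i\in J),\\
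\min t-1=0 .
\end{gathered}
\end{equation}
These are $5n+1$ equations for the $5n+1$ unknowns $(\mathbf p,z,t)$. The action of $\Sigma$ on $\mathbf p$ permutes the first group of equations and fixes the others. So the left-hand sides form a section of a vector bundle of rank $5n+1$ over an open subset of $(Y^\circ/\Sigma)\times\R^2\times(0,\infty)^{n-1}$.

We show that the zeros, for all $\tau$ together, form a compact subset of the domain. Consider a zero with $\mathbf p\in Y$. By Lemma \ref{geom}(i), $u$ is centred at a tight configuration, and $\varphi(u)\le\varphi(\Gamma(\mathbf p))<b\le nc+1/\Lambda$. Lemma \ref{lower} gives
\[
\nu(u,y)\le\delta/2\qquad\text{and}\qquad\varphi(u)>a.
\]
Hence $\varphi(\Gamma(\mathbf p))>a$, and so $\mathbf p\in Y^\circ$ by (\ref{levels}). The $W_i$ lie in $\N$, so they are bounded away from $0$, and the $H^1$ norm of $u$ on each $B_r(y_i)$ is bounded below. Since $u$ ranges over a compact subset of $X$, the points $y_i$ are bounded. Therefore $(z,t)$ is bounded too, and compactness follows.

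The degree of (\ref{system}) is thus defined and independent of $\tau$. For $\tau=1$ we have $\varphi(u)\le a$ whenever the first group of equations holds, so there are no zeros. The degree is therefore even.

\emph{Step 4: the degree at $\tau=0$.} Let $\mathcal O$ be the open set of $(\mathbf p,z,t)$ with $\mathbf p\in Y^\circ$ for which some sign-preserving permutation $\iota$ satisfies $|\xi_{\iota i}-y_i|<1$ for all $i$. This permutation is unique and locally constant.

All zeros at $\tau=0$ lie in $\mathcal O$. Indeed, (\ref{local}) and Lemma \ref{lower}(i) show that each $\sigma_jh(\zeta_j)$ is within $o(1)$ of one of the ground states $u_i$ with index of the same sign. So $\xi_j=y_i+o(1)$. Since the $\xi_j$ are far apart, this correspondence is a bijection.

On the closure of $\mathcal O$, (\ref{radius}) and Step 2 give $\nu<\delta$. Together with Lemma \ref{ext}, they show that $W_i$ is within $2C_0\delta$ in $H^1$ of $\sigma_{\iota i}$ times an element of $\G$ with barycentre $\xi_{\iota i}+o(1)$. By (\ref{delta}), $|\beta(W_i)-\xi_{\iota i}|\le\frac12$, and $\varphi'(W_i)W_i$ has the sign of $1-\sigma_{\iota i}$ when $\sigma_{\iota i}\in\{\frac12,\frac32\}$.

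Now deform (\ref{system}) linearly into
\begin{equation}\label{system2}
\xi_i-sx_i(\omega)=0,\qquad\xi_{\iota i}-y_i=0,\qquad1-\sigma_{\iota i}=0,\qquad\min t-1=0 .
\end{equation}
By the preceding paragraph, no zero of this homotopy has $|\xi_{\iota i}-y_i|=1$ or $\sigma_i\in\{\frac12,\frac32\}$. At a zero, the configuration $sx(\omega)$ is within a bounded distance of a comb with $\min t=1$. Lemma \ref{geom} then gives $\Lambda/2-C\le s\le\Lambda+C$ and $sD(\omega)\ge\Lambda-C$. So $\ell<s<4\Lambda$ and $D(\omega)>\frac12$. Hence the zeros stay in a compact subset of $\mathcal O$, and (\ref{system}) and (\ref{system2}) have the same degree on $\mathcal O/\Sigma$.

System (\ref{system2}) is equivalent to (\ref{model}) together with the equations $\sigma_i=1$ and $\beta(h(\zeta_i))=sx_i(\omega)$. By Lemma \ref{meet}, each $\Sigma$-orbit of zeros has exactly one representative with $\iota=\mathrm{id}$. The degree is then the product of the local degree of (\ref{model}) and of $n$ copies of the degree of $\beta\circ h$. It is odd, which contradicts Step 3.
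\end{proof}

\section{Proof of Theorems \ref{main} and \ref{poly}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal C=\{c_1,\dots,c_l\}$ is finite, with $c_1=c$. By Lemma \ref{link1} the ground states sweep the plane, so Lemma \ref{link2} applies. Choose integers $B_0\ge120/\gamma$ and $B_1,\dots,B_l$ with
\[
\frac{B_{j+1}}{20}\ge\frac{MB_j}{5}+2l+1 .
\]
For each large prime $m$, Lemma \ref{link2} gives (PS)-levels $n_jc+b_j$, $0\le j\le l$, such that
\begin{equation}\label{gaps}
n_j\le m^2,\qquad0<b_j\le c,\qquad b_{j+1}\le m^{-2l-1}b_j\quad(j<l).
\end{equation}

By Lemma \ref{nehari}(ii), each of these levels is a sum of at most $m^2+1$ elements of $\mathcal C$. Hence
\[
b_j=\sum_{i=1}^la_{ji}c_i\qquad\text{with }a_{ji}\in\Z,\quad|a_{ji}|\le2m^2 .
\]
The $l+1$ rows of the matrix $(a_{ji})$ are linearly dependent. By Cramer's rule there are integers $z_0,\dots,z_l$, not all zero, with
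\[
\sum_jz_jb_j=0,\qquad|z_j|\le l!\,(2m^2)^l .
\]
Let $j$ be the first index with $z_j\ne0$. Then $j<l$ because $b_l\neq0$, and
\[
b_j\le\sum_{i>j}|z_i|b_i\le l\cdot l!\,(2m^2)^l\,b_{j+1}.
\]
For large $m$ this contradicts (\ref{gaps}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
By Theorem \ref{main} there are solutions $u_k$ with distinct energies. If these energies are unbounded, we pass to a subsequence and are done. Otherwise Lemma \ref{nehari}(ii) gives, along a subsequence, a decomposition with $l\ge1$.

Suppose that $l=1$. After translations, $u_k$ converges to a solution $v$. The functional $\varphi$ is a continuous polynomial on $X$, and $\varphi''(v)$ is a compact perturbation of the identity. So the \L ojasiewicz--Simon inequality \cite{Chill} holds: there is $\vartheta\in(0,1)$ such that
\[
|\varphi(u)-\varphi(v)|^{\vartheta}\le C\|\varphi'(u)\|\qquad\text{for $u$ near $v$.}
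\]
It gives $\varphi(u_k)=\varphi(v)$ for large $k$, a contradiction. Hence $l\ge2$.
\end{proof}

\end{document}
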